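\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Rf}{\mathfrak R}
\newcommand{\bmo}{{\rm BMO}_L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp theorems on manifolds with ends]{Sharp John--Nirenberg and H\"ormander theorems for Schr\"odinger operators on non-doubling manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\Delta+V$, $V\ge0$, be a Schr\"odinger operator on the non-doubling manifold $M=(\R^n\times\mathbb S^{m-n})\sharp\,\R^m$, where $m>n\ge3$. We prove a John--Nirenberg inequality for the space $\bmo(M)$ of Chen, Duong, Li, Song and Yan, with the optimal dependence on the ball. We then find the exact smoothness required in the H\"ormander multiplier theorem. Put $D=m+2(m-n)/(m+n-4)$. Multipliers of H\"older--Zygmund order $s$ are of weak type $(1,1)$ and map $L^\infty$ to $\bmo$, for every $V$, if and only if $s\ge D/2$. They are bounded on $L^p$ for every $V$ if and only if $s\ge D|1/p-1/2|$. The excess of $D$ over the dimension comes from tunnelling between the ends. For compactly supported $V$, and so for the Laplace--Beltrami operator, the Euclidean condition $s>m/2$ suffices.
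\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of main results}
The John--Nirenberg inequality \cite{JN} and H\"ormander's multiplier theorem \cite{Ho} both extend to operators with Gaussian heat kernel bounds on doubling spaces. The first extension is due to Duong and Yan \cite{DY}. For the second, see Hebisch \cite{He} and Duong, Ouhabaz and Sikora \cite{DOS}. In particular, on $\R^m$ the multiplier theorem holds with smoothness $s>m/2$ for every Schr\"odinger operator with non-negative potential. We determine what becomes of these results on the basic non-doubling example of Grigor'yan and Saloff-Coste \cite{GS},
$$M=\Rf^n\sharp\,\R^m,\qquad \Rf^n=\R^n\times\mathbb S^{m-n},\qquad m>n\ge3 .$$

After rescaling the metric, the complete connected manifold $M$ is the disjoint union of a compact set $K$ with smooth boundary and the ends
$$E_m=\{x\in\R^m:|x|>1\},\qquad E_n=\{x\in\R^n:|x|>1\}\times\mathbb S^{m-n}.$$
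This defines $|x|$ on the ends, and we put $|x|=1$ on $K$. Let $d$ and $\mu$ be the Riemannian distance and measure, and let $\Delta\ge0$ be the Laplace--Beltrami operator. Throughout, $0\le V\in L^1_{\rm loc}(M)$, the operator $L=\Delta+V$ is the form sum, and $A_t=e^{-t\sqrt L}$. Two lines of earlier work concern us.

\smallskip
{\it (i) BMO spaces.} Chen, Duong, Li, Song and Yan \cite{CDLSY} introduced the following space.

\begin{definition}\label{def}
Suppose that $e^{-t\sqrt\Delta}|f|(x)<\infty$ for all $x$ and $t$. Then $\|f\|_{\bmo}$ is the least $C$ such that
\begin{equation}\label{b1}
\frac1{\mu(B)}\int_B|f-A_{r_B}f|\,d\mu\le C
\end{equation}
for every ball $B$ that misses one of the ends or has radius $r_B\le1$, and
\begin{equation}\label{b2}
\|A_rf-A_tf\|_\infty\le C\big(1+|\log(r/t)|\big),\qquad r,t>0 .
\end{equation}
\end{definition}

(The a priori condition in \cite{CDLSY} is $\sup_{x,t}|A_tf(x)|<\infty$. We have relaxed it in order to admit unbounded functions.) Their John--Nirenberg inequality \cite[Theorem 1.4]{CDLSY} bounds the measure of $\{x\in B:|f-A_{r_B}f|>\alpha\}$, for $\|f\|_{\bmo}\le1$, by $Ce^{-c\alpha}\mu(B)$ on one class of balls. On the remaining balls, which are centred in the small end and reach far into the large one, the bound is $Ce^{-c\alpha/\log r_B}\mu(B)$.

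\smallskip
{\it (ii) Spectral multipliers.} Multipliers of Laplace transform type of $\sqrt L$ map $L^\infty$ to $\bmo$ \cite[Theorem 1.6]{CDLSY} and are of weak type $(1,1)$ \cite{BDLW}. Such multipliers are holomorphic. Results with finite smoothness have concerned $V=0$. Chen, Sikora and Yan \cite{CSY} treated compactly supported multipliers, with a bound that grows under dilation. Recently Chen, Li and Yan \cite{CLY} proved $H^1\to L^1$ and $L^p$ bounds under a Mikhlin condition of integer order $N>(m+3)/2$. For a one-dimensional model of $M$, Chen, He, Sikora and Yan \cite{CHSY} found the exact Bochner--Riesz range, which depends on the dimensions of both ends.

\smallskip
Our first result is the sharp form of the John--Nirenberg inequality. For $1\le p<\infty$ put
$$\Omega_p(B)=1+\Big(\frac{\mu(B\cap E_m)}{\mu(B)}\Big)^{1/p}\log\Big(2+\frac{r_B^m}{\mu(B\cap E_m)}\Big),$$
with $\Omega_p(B)=1$ if $B$ misses $E_m$.

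\begin{theorem}\label{thJN}
There are $c,C>0$, depending only on $M$, such that for $\|f\|_{\bmo}\le1$, every ball $B$ and every $\alpha>0$,
\begin{equation}\label{JN}
\mu\big(\{x\in B:|f-A_{r_B}f|>\alpha\}\big)\le Ce^{-c\alpha}\mu(B)+\min\big\{\mu(B\cap E_m),\,Cr_B^me^{-c\alpha}\big\}.
\end{equation}
Consequently, for $1\le p<\infty$,
\begin{equation}\label{JNp}
\Big(\frac1{\mu(B)}\int_B|f-A_{r_B}f|^p\,d\mu\Big)^{1/p}\le C_p\,\Omega_p(B).
\end{equation}
If $V=0$, then for every ball $B$ the supremum of the left side of \eqref{JNp} over $\|f\|_{\bmo}\le1$ is at least $c_p\Omega_p(B)$.
\end{theorem}

By \eqref{JN}, the set where $|f-A_{r_B}f|>\alpha+C\log(2+r_B^m/\mu(B))$ occupies at most a fraction $Ce^{-c\alpha}$ of any ball. So the logarithm only shifts the level, and it does not affect the rate of decay. The shift is not needed if $\mu(B)\approx r_B^m$, or if $\mu(B\cap E_m)\le Cr_B^{n'}$ for a fixed $n'<n$; for the latter, bound the minimum in \eqref{JN} by a weighted geometric mean. Both inequalities of \cite{CDLSY} follow.

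To state the multiplier theorems, fix $\varphi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi>0$. Let $\Lambda_s=B^s_{\infty,\infty}(\R)$, $s>0$, be the H\"older--Zygmund space, and put
$$\|F\|_{(s)}=\sup_{t>0}\|\varphi F(t\,\cdot)\|_{\Lambda_s},\qquad \theta=\frac{m-n}{m+n-4}\in(0,1),\qquad D=m+2\theta .$$

\begin{theorem}\label{thM}
Let $V\ge0$ be arbitrary and $\|F\|_{(s)}\le1$. The following hold with constants independent of $V$ and $F$.
\begin{itemize}
\item[(i)] If $s\ge D/2$, then $F(\sqrt L)$ is of weak type $(1,1)$, and
$$\|F(\sqrt L)f\|_{\bmo}\le C\|f\|_\infty,\qquad f\in L^2\cap L^\infty .$$
\item[(ii)] If $1<p<\infty$ and $s\ge D|1/p-1/2|$, then $F(\sqrt L)$ is bounded on $L^p(M)$.
\end{itemize}
\end{theorem}

Both conditions include the endpoint, and neither can be weakened.

\begin{theorem}\label{thS}
There is a continuous $V\ge0$, tending to $0$ at infinity, with the following properties.
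\begin{itemize}
\item[(i)] For each $s<D/2$, both conclusions of Theorem \ref{thM}(i) fail for suitable $F$ with $\|F\|_{(s)}<\infty$.
\item[(ii)] For each $1<p<\infty$ and $s<D|1/p-1/2|$, there is $F$ with $\|F\|_{(s)}<\infty$ such that $F(\sqrt L)$ is unbounded on $L^p(M)$.
\end{itemize}
\end{theorem}

For example, Mikhlin's classical condition with $\lfloor m/2\rfloor+1$ derivatives gives $L^p$ boundedness for all $1<p<\infty$ and all $V\ge0$ exactly when $m$ is even or $m\le3n-4$. It is insufficient on $\Rf^3\sharp\,\R^7$. Without a potential at infinity, the Euclidean index returns.

\begin{theorem}\label{thC}
Let $V\ge0$ have compact support. Then Theorem \ref{thM}(i) holds for $s>m/2$, and Theorem \ref{thM}(ii) holds for $s>m|1/p-1/2|$, with constants that may depend on $V$.
\end{theorem}

These indices cannot be lowered either (Remark \ref{rem}). We do not treat the case of equality in Theorem \ref{thC}, nor conditions stated in $L^2$ Sobolev spaces.

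\subsection{Structure and main techniques}
Call a ball $B(x,r)$ \emph{local} if $r\le|x|/100$. Such balls behave as in a doubling space; they are also used in \cite{CLY}. We prove Theorem \ref{thJN} on local balls by the stopping time method of \cite{JN,DY}, and then cover a general ball by local ones.

The multiplier theorems are governed by the number
\begin{equation}\label{eps}
\eps_\lambda=\lambda^{(m+n-4)/2},\qquad\text{which satisfies}\qquad \eps_\lambda^\theta=\lambda^{(m-n)/2}.
\end{equation}
Informally, a wave of frequency $\lambda\le1$ moves at most a fraction $\eps_\lambda$ of its amplitude from one end to the other in each period. A potential can trap the wave near $K$ for $T=1/\eps_\lambda$ periods, until it has crossed. It may then have spread from a volume $\lambda^{-n}$ to a volume $(T/\lambda)^m$, and the ratio of these volumes is $T^D$. The upper bound on the transfer is proved by Agmon's method \cite{Ag}, with a weight that saturates Hardy's inequality on both ends.

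Section 2 collects preliminaries, and Section 3 proves Theorem \ref{thJN}. Section 4 contains the transfer estimate, from which Section 5 derives Theorems \ref{thM} and \ref{thC}. Section 6 constructs the trapping potentials.

\section{Preliminaries on the manifold with ends}

We write $\lesssim$ and $\approx$ for inequalities up to constants, and $\|\cdot\|$ for the $L^2$ norm or $L^2$ operator norm. Put $E_n^*=K\cup E_n$ and $v(r)=\min\{r^m,r^n\}$. Let $v_E(r)=r^m$ for $E=E_m$, and $v_E=v$ for $E=E_n^*$. Then
$$\mu(B(x,r))\gtrsim v(r),\qquad \mu(B(x,r)\cap E)\lesssim v_E(r).$$
Define
$$\gamma(x,r)=\frac1{v(r)}\ \text{ on }E_n^*,\qquad \gamma(x,r)=\frac1{r^m}+\frac{|x|^{2-m}}{v(r)}\ \text{ on }E_m .$$
One checks directly that $k^n\gamma(x,kr)\le\gamma(x,r)\le k^m\gamma(x,kr)$ for $k\ge1$, and that
\begin{equation}\label{gam}
\gamma(x,r)\approx\gamma(y,r)\ \text{ if }d(x,y)\le\tfrac{|x|}2,\qquad \gamma(x,r)\approx\frac1{\mu(B(x,r))}\ \text{ if }r\le\tfrac{|x|}2 .
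\end{equation}
The heat kernel bounds of \cite{GS}, listed case by case in \cite[Theorem A]{CDLSY}, imply the following.

\begin{TheoremA}
The kernel $h_t(x,y)=h_t(y,x)$ of $e^{-t\Delta}$ satisfies
$$h_{r^2}(x,y)\le C\gamma(y,r)e^{-c\,d(x,y)^2/r^2}.$$
\end{TheoremA}

The kernel of $e^{-tL}$ lies between $0$ and $h_t$. By subordination, the kernel $p_t$ of $A_t$ therefore satisfies
\begin{equation}\label{poi}
0\le p_t(x,y)\lesssim P_t(x,y):=\frac{t}{t+d(x,y)}\,\gamma\big(y,t+d(x,y)\big).
\end{equation}

The operator $L$ has the finite propagation speed property \cite{CGT,CS}. Thus, if $F$ is even and bounded, with $\widehat F$ integrable and supported in $[-R,R]$, then $F(\sqrt L)$ enlarges supports by a distance at most $R$.

\begin{lemma}\label{hardy}
There is $c>0$ such that for $u\in H^1(M)$,
$$\int_M|\nabla u|^2\ge c\int_K|u|^2+\sum_{d=m,n}\frac{(d-2)^2}4\int_{E_d}\frac{|u|^2}{|x|^2}.$$
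In particular $L$ is injective, so the value $F(0)$ is irrelevant to $F(\sqrt L)$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(M)$ and $k=(d-2)/2$. Expanding $\int_1^\infty|\partial_ru+ku/r|^2r^{d-1}dr\ge0$ gives
$$\int_{E_d}|\nabla u|^2\ge k^2\int_{E_d}\frac{|u|^2}{|x|^2}+k\int_{\partial E_d}|u|^2 .$$
Combine this with $\int_K|u|^2\lesssim\int_K|\nabla u|^2+\int_{\partial K}|u|^2$.
\end{proof}

We also need the multiplier theorem on the doubling models of $M$.

\begin{TheoremB}[{\cite[Theorem 3.1]{DOS}}]
Let $\widetilde L=\Delta+\widetilde V$, with $0\le\widetilde V\in L^1_{\rm loc}$, act on $\R^m$, on $\Rf^n$, or on a closed $m$-dimensional manifold. If $s>m/2$, then $F(\widetilde L^{1/2})$ is of weak type $(1,1)$ with norm at most $C(\|F\|_{(s)}+|F(0)|)$. The constant is independent of $\widetilde V$.
\end{TheoremB}

The same bound holds on $L^p$, $1<p<2$, when $s>m(1/p-1/2)$. Indeed, fix $s_1>m/2$ close to $m/2$. A Littlewood--Paley decomposition of each $\varphi F(2^j\cdot)$ gives $F=\sum_{\ell\ge0}F^\ell$ on $(0,\infty)$, with $\|F^\ell\|_\infty\lesssim2^{-\ell s}$ and $\|F^\ell\|_{(s_1)}\lesssim2^{\ell(s_1-s)}$. By Marcinkiewicz interpolation the $L^p$ norms are $O(2^{\ell(s_1(2/p-1)-s)})$, which is summable.

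\section{John--Nirenberg inequality: proof of Theorem \ref{thJN}}

Let $\|f\|_*$ be the least $C$ for which \eqref{b2} holds and \eqref{b1} holds for all local balls. A local ball has radius at most $1$ or lies in one end, so $\|f\|_*\le\|f\|_{\bmo}$. We prove \eqref{JN} assuming only that $\|f\|_*\le1$.

\begin{lemma}\label{cover}
Every ball $B(x,R)$ is covered by local balls $B_i$, of radii $r_i\le R$, such that
$$\sum_i\frac R{r_i}\int_{B_i}\gamma(y,R)\,d\mu(y)\lesssim1 .$$
\end{lemma}

\begin{proof}
By Vitali's lemma we may take $B_i=B(y_i,r_i)$ with $y_i\in B(x,R)$, $r_i=\min\{R,|y_i|/100\}$, and the balls $\frac15B_i$ disjoint. By \eqref{gam}, the sum is at most a constant times
\begin{equation}\label{geo}
\int_{B(x,2R)}\gamma(y,R)\Big(1+\frac R{|y|}\Big)\,d\mu(y)\lesssim1 .
\end{equation}
The last bound is clear for $R\le1$. For $R>1$ it follows from $\int_{B(x,2R)\cap E_d}|y|^{-k}d\mu\lesssim R^{d-k}$, $0\le k<d$, and $n\ge2$.
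\end{proof}

\begin{proof}[Proof of Theorem \ref{thJN}]
{\bf Step 1: a global bound.} The mean of $|f-A_Rf|$ over $B_i$ is at most $2+\log(R/r_i)$. So Lemma \ref{cover} gives $\int_{B(x,R)}\gamma(y,R)|f-A_Rf|\,d\mu\lesssim1$. Using this with $R=2^kr$, together with \eqref{b2} and \eqref{geo}, we obtain for all $x$ and $r$
\begin{equation}\label{gar}
\int_MP_r(x,y)|f-A_rf|(y)\,d\mu(y)\lesssim\sum_{k\ge0}2^{-k}(k+1)\lesssim1 .
\end{equation}

{\bf Step 2: local balls.} Let $J(\alpha)$ be the supremum over local balls $B$ of
$$\mu(\{x\in B:|f-A_{r_B}f|>\alpha\})/\mu(B).$$
Fix a local ball $B$ of radius $r$, and let $g=f-A_rf$. By \eqref{gar} and \eqref{gam}, $\int_{2B}|g|\lesssim\mu(B)$.

Let $\sigma$ be a large constant. For almost every $x\in B$ with $|g(x)|>\sigma$, there are radii $t\le r$ for which the mean of $|g|$ over $B(x,t)$ exceeds $\sigma$. All of them are less than $r/100$ if $\sigma$ is large. Choose one that exceeds half their supremum. Vitali's lemma gives disjoint balls $B(x_i,r_i)$ of this kind such that the balls $B_i'=B(x_i,5r_i)$ cover almost all of $\{x\in B:|g|>\sigma\}$. The $B_i'$ are local, and
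$$\sum_i\mu(B_i')\le C\sigma^{-1}\mu(B).$$

Let $x\in B_i'$ and $t=5r_i$. We estimate $A_tg(x)$ by \eqref{poi}. The mean of $|g|$ over $B(x_i,t')$ is at most $\sigma$ for $2r_i\le t'\le r$. Summing over dyadic annuli and using \eqref{gam}, we see that $B(x_i,r)$ contributes $O(\sigma)$. Outside that ball $P_t(x,y)\lesssim P_r(x,y)$, so the rest is $O(1)$ by \eqref{gar}. Since
$$A_tf-A_rf=A_tg+(A_{t+r}f-A_rf),$$
we get $|A_tf-A_rf|\le C\sigma$ almost everywhere on $B_i'$. Hence $J(\alpha+C\sigma)\le C\sigma^{-1}J(\alpha)$. Fix $\sigma$ with $C/\sigma\le1/2$ and iterate. We find $0<c\le1$ such that $\int_Be^{c|f-A_{r_B}f|}\lesssim\mu(B)$ for all local $B$.

{\bf Step 3: arbitrary balls.} Cover $B$ as in Lemma \ref{cover}, with $R=r_B$. By \eqref{b2}, we have $e^{c|f-A_Rf|}\le e(R/r_i)e^{c|f-A_{r_i}f|}$ on $B_i$. Therefore
$$\int_B\gamma(y,r_B)\,e^{c|f-A_{r_B}f|}\,d\mu\lesssim1 .$$
Now $\gamma(y,r_B)\gtrsim1/\mu(B)$ on $E_n^*$, and $\gamma(y,r_B)\ge r_B^{-m}$ on $E_m$. Chebyshev's inequality gives \eqref{JN}, and integration in $\alpha$ gives \eqref{JNp}.

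The quantity $\Omega_p(B)$ is bounded if $r_B$ is bounded, if $B$ is centred in $E_m$, or if $\mu(B\cap E_m)\le1$. These cases include all the balls in Definition \ref{def}. Thus
\begin{equation}\label{equiv}
\|f\|_*\approx\|f\|_{\bmo}.
\end{equation}

{\bf Step 4: sharpness.} Let $V=0$. Take unimodular functions $f_k$ that tend to $0$ weak-$*$ in $L^\infty$. Then $\|f_k\|_{\bmo}\le2$ and $A_{r_B}f_k\to0$ pointwise. So the supremum in the theorem is at least $1/2$.

It remains to treat balls centred in $E_n^*$ with $\beta:=\mu(B\cap E_m)>1$. Let $f(x)=\log|x|$. We have
$$\big|f(y)-\log(t+|x|)\big|\le\log(2+d(x,y)/t)+\log^+(t/|y|).$$
Also $A_t1=1$, because $M$ is complete and its Ricci curvature is bounded below. Summing \eqref{geo} over dyadic radii as in Step 1 gives $A_tf(x)=\log(t+|x|)+O(1)$. Hence $\|f\|_{\bmo}\lesssim1$ by \eqref{equiv}. If $x\in B\cap E_m$, then $B$ contains $\{y\in E_m:|y|\le|x|-\operatorname{diam}K\}$, so $|x|\lesssim\beta^{1/m}$. Therefore $|f-A_{r_B}f|\ge\frac1m\log(r_B^m/\beta)-C$ on $B\cap E_m$. The two lower bounds together give $c_p\Omega_p(B)$.
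\end{proof}

\section{Transfer of low frequencies between the ends}

Let $\phi(t)=te^{1-t}$ for $0<t\le1$ and $\phi(t)=1$ for $t\ge1$, so that $\phi(t)\approx\min\{t,1\}$. For $0<\lambda\le1$ define the bounded Lipschitz weight
$$w_\lambda(x)=\begin{cases}\phi(\lambda|x|)^{-(m-2)/2},&x\in E_m,\\ \phi(\lambda)^{-(m+n-4)/2}\,\phi(\lambda|x|)^{(n-2)/2},&x\in E_n^*.\end{cases}$$
Then $w_\lambda\ge1$. Where $|x|\ge1/\lambda$, we have $w_\lambda=1$ on $E_m$ and $w_\lambda\approx1/\eps_\lambda$ on $E_n$.

\begin{proposition}\label{key}
Let $0<\lambda\le1\le T$ and $0\le a\le1$. Let $G\in C^2$ be supported in $[1/2,2]$, with $\|G^{(\nu)}\|_\infty\le T^\nu$ for $\nu=0,1,2$. Then
\begin{equation}\label{keyeq}
\big\|w_\lambda^{-a}G(\sqrt L/\lambda)g\big\|_{L^2(E_m)}\lesssim\|w_\lambda^{-a}g\|+\varrho^a\|g\|,\qquad \varrho=\min\{1,\eps_\lambda T\},
\end{equation}
uniformly in $V$. If $V$ has compact support, then \eqref{keyeq} also holds with $\varrho=\lambda^{(m-2)/2}$ and a constant depending on $V$.
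\end{proposition}

\begin{proof}
Write $w=w_\lambda$. It suffices to find, for every such $G$, a splitting
\begin{equation}\label{split}
G(\sqrt L/\lambda)\one_{E_m}=P+Q,\qquad\|wP\|\lesssim1,\qquad\|Qw^{-1}\|\lesssim\varrho .
\end{equation}
Indeed, since $w\ge1$, we then have $\|w^aP\|\lesssim1$ and $\|Q\|\lesssim1$. So $\|P^*g\|\lesssim\|w^{-a}g\|$, and by H\"older's inequality
$$\|w^{-a}Q^*g\|\le\|w^{-1}Q^*g\|^a\|Q^*g\|^{1-a}\lesssim\varrho^a\|g\|.$$
This is \eqref{keyeq} for $\overline G$. If $\lambda\gtrsim1$, then $w\approx1$ and we take $Q=0$. So let $\lambda$ be small.

Write $z=\sigma+i\tau$ and $G_1(\sigma)=G(\sqrt\sigma/\lambda)$. Put $\widetilde G(z)=(G_1(\sigma)+i\tau G_1'(\sigma))\chi(T\tau/\lambda^2)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. For any self-adjoint $S\ge0$, the Helffer--Sj\"ostrand formula (see \cite[Section 2.2]{Da}) reads
\begin{equation}\label{HS}
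G(\sqrt S/\lambda)=\frac1\pi\iint\bar\partial\widetilde G(z)(S-z)^{-1}\,d\sigma\,d\tau,\qquad|\bar\partial\widetilde G(z)|\lesssim T^2\lambda^{-4}|\tau| .
\end{equation}
The integrand is supported where $|z|\le5\lambda^2$ and $|\tau|\le\lambda^2/T$. By the spectral theorem,
\begin{equation}\label{sq}
\int_\R\|(S-z)^{-1}g\|^2\,d\sigma=\pi|\tau|^{-1}\|g\|^2 .
\end{equation}

{\bf Case I: general $V$.} For $0<\kappa\le1$ let $X$ and $Y$ be the parts of $E_m$ and $E_n$, respectively, where $|x|\ge1/\kappa$. Put $L'=L+\kappa^2\one_Y$ and $W=w_\kappa$. For $u$ in the domain of $L$,
$$\operatorname{Re}\langle L'u,W^2u\rangle\ge\|\nabla(Wu)\|^2-\|u\nabla W\|^2+\kappa^2\|\one_YWu\|^2 .$$
On $K\cup X\cup Y$ we have $\nabla W=0$. On the rest of $E_d$ we have $|\nabla W|/W=\frac{d-2}2(|x|^{-1}-\kappa)$, and there $|x|^{-2}-(|x|^{-1}-\kappa)^2\ge\kappa^2$. By Lemma \ref{hardy}, the right side is therefore at least $C_1^{-1}\kappa^2\|Wu\|^2_{L^2(M\setminus X)}$, with $C_1$ depending only on $M$. Since $W=1$ on $X$, this gives
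\begin{equation}\label{agmon}
\|Wu\|\le C_1\kappa^{-2}\|WL'u\|+\|u\| .
\end{equation}

Choose $\kappa^2=10C_1\lambda^2$, so that $W\approx w$. Let $\Pi=\one_{[0,5\lambda^2]}(L')$. Applying \eqref{agmon} on the range of $\Pi$ gives $\|W\Pi\|\le\frac12\|W\Pi\|+1$. As $W$ is bounded, $\|W\Pi\|\le2$. Hence $P=G(\sqrt{L'}/\lambda)\one_{E_m}$ satisfies $\|wP\|\lesssim1$.

Next apply \eqref{agmon} to $u=(L'-z)^{-1}f$, with $z$ non-real and $|z|\le5\lambda^2$. Since $L'u=f+zu$, we obtain $\|Wu\|\le\lambda^{-2}\|Wf\|+2\|u\|$. Recall that $W\approx1/\eps_\lambda$ on $Y$. So for $|\tau|\le\lambda^2$, \eqref{sq} gives
$$\int_{|z|\le5\lambda^2}\|\one_Y(L'-z)^{-1}f\|^2\,d\sigma\lesssim\eps_\lambda^2|\tau|^{-1}\|wf\|^2 .$$
Insert the identity $(L-z)^{-1}-(L'-z)^{-1}=\kappa^2(L-z)^{-1}\one_Y(L'-z)^{-1}$ in \eqref{HS}. Use the Cauchy--Schwarz inequality in $\sigma$, and \eqref{sq} for $L$. This yields
$$|\langle Qf,g\rangle|\lesssim\|wf\|\,\|g\|\int_0^{\lambda^2/T}T^2\lambda^{-4}\tau\cdot\lambda^2\eps_\lambda\tau^{-1}\,d\tau=\eps_\lambda T\,\|wf\|\,\|g\| .$$
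Also $\|Q\|\le2$. This proves \eqref{split}.

{\bf Case II: compactly supported $V$.} Fix $\rho\ge2$ with $\supp V\subset K_1$, where $K_j=\{|x|\le j\rho\}$. For $d=m,n$ choose a smooth $\chi_d$, supported in $E_d\setminus K_1$ and equal to $1$ on $E_d\setminus K_2$. We use two known facts.
\begin{itemize}
\item[(a)] (Kato \cite{Ka}; see \cite[Theorem XIII.25]{RS}.) Let $S$ be self-adjoint and $A$ bounded. If $\|A\one_I(S)\|^2\le C_0|I|$ for all intervals $I$, then $\int_\R\|A(S-z)^{-1}g\|^2d\sigma\lesssim C_0\|g\|^2$ for all $\tau\neq0$.
\item[(b)] (Kato and Yajima \cite{KY}.) On $\R^d$, $d\ge3$, the operators $|x|^{-1}(\Delta-z)^{-1}|x|^{-1}$ are bounded on $L^2$ uniformly in non-real $z$.
\end{itemize}
By expansion in spherical harmonics on $\mathbb S^{m-n}$, (b) holds on $\Rf^n$ as well.

We first claim that for some $z_0>0$,
\begin{equation}\label{lap}
\|\one_{K_2}(L-z)^{-1}\one_{K_2}\|\lesssim1,\qquad z\notin\R,\ |z|\le z_0 .
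\end{equation}
Let $u=(L-z)^{-1}f$ with $\supp f\subset K_2$ and $|z|\le1$, and put $N=\|u/|x|\|$. We have $(\Delta-z)(\chi_du)=\chi_df+[\Delta,\chi_d]u$, which is supported in $K_2$. So (b) and Caccioppoli's inequality give $N\lesssim\|f\|+\|u\|_{L^2(K_3)}$. Given $\epsilon>0$, take a compactly supported logarithmic cutoff $\zeta$ with $\zeta=1$ on $K_3$ and $|\nabla\zeta|\le\epsilon/|x|$. By Lemma \ref{hardy},
$$\|u\|_{L^2(K_3)}^2\lesssim\|\nabla(\zeta u)\|^2\le\operatorname{Re}\langle Lu,\zeta^2u\rangle+\|u\nabla\zeta\|^2\lesssim\|f\|N+(C_\epsilon|z|+\epsilon^2)N^2 .$$
Choosing first $\epsilon$ and then $z_0$ small, we get $N\lesssim\|f\|$. This proves \eqref{lap}.

Taking imaginary parts in \eqref{lap} gives $\|\one_{K_2}\one_I(L)\|^2\lesssim|I|$ for $I\subset[0,z_0/2]$. Apply (a) to the part of $g$ with spectrum in $[0,z_0/2]$, and the spectral theorem to the rest. For small $\lambda$ we obtain, uniformly in $\tau$,
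\begin{equation}\label{sm1}
\int_{|z|\le5\lambda^2}\|\one_{K_2}(L-\bar z)^{-1}g\|^2\,d\sigma\lesssim\|g\|^2 .
\end{equation}

Let $\Delta_0$ be the Laplacian of $\R^m$, and put $P=\chi_mG(\sqrt{\Delta_0}/\lambda)\one_{E_m\setminus K_3}$. The $L^2$ norm of $w$ on $E_m\cap\{|x|<1/\lambda\}$ is $O(\lambda^{-m/2})$. So Bernstein's inequality gives $\|wP\|\lesssim1$. On $K_3$ we have $w^{-1}\lesssim\lambda^{(m-2)/2}$. It therefore remains to bound $Qf$ for $f$ supported in $E_m\setminus K_3$. For such $f$,
$$(L-z)^{-1}f-\chi_m(\Delta_0-z)^{-1}f=-(L-z)^{-1}[\Delta,\chi_m](\Delta_0-z)^{-1}f .$$
By \eqref{HS} and \eqref{sm1}, it suffices to show that, uniformly in $\tau$,
\begin{equation}\label{sm2}
\int_{|z|\le5\lambda^2}\|[\Delta,\chi_m](\Delta_0-z)^{-1}f\|^2\,d\sigma\lesssim\lambda^{m-2}\|wf\|^2 .
\end{equation}

Split $f=\psi(\Delta_0/\lambda^2)f+(1-\psi)(\Delta_0/\lambda^2)f$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[0,8]$. The set $\{\xi\in\R^m:|\xi|^2\in I,\ |\xi|\lesssim\lambda\}$ has measure $O(\lambda^{m-2}|I|)$. So (a) applies to $A=[\Delta,\chi_m]\psi(\Delta_0/\lambda^2)$ with $C_0\lesssim\lambda^{m-2}$, which settles the first part.

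For the second part, $(1-\psi(|\xi|^2/\lambda^2))/(|\xi|^2-z)$ is $\lambda^{-2}$ times a symbol of order $-2$ in $\xi/\lambda$, uniformly in $z$. Its convolution kernel and the gradient of that kernel are thus $O(|y|^{2-m}(1+\lambda|y|)^{-m})$ for $|y|\ge1$. On $\supp\nabla\chi_m$, the second part is therefore bounded pointwise by a constant times
$$\int_{E_m}|y|^{2-m}(1+\lambda|y|)^{-m}|f(y)|\,dy\lesssim\lambda^{(m-4)/2}\|wf\| .$$
Squaring and integrating in $\sigma$ proves \eqref{sm2}, and with it the proposition.
\end{proof}

\section{Spectral multipliers: proof of Theorems \ref{thM} and \ref{thC}}

By duality we may fix $1\le p<2$; the value $p=1$ corresponds to part (i). Put $a=2/p-1$. In Theorem \ref{thM} we have $s\ge aD/2$, and we set $\delta=a\min\{\theta,1-\theta\}$. In Theorem \ref{thC} we have $s>am/2$, and we set $\delta=\min\{a,s-am/2\}$. In both cases $0<\delta\le a$ and $\delta\le s-am/2$.

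Extend $F$ evenly to $\R$. For the BMO estimate we need to allow a majorant $0<b\le1$, so we assume
\begin{equation}\label{bb}
\|\varphi F(t\,\cdot)\|_{\Lambda_s}\le b(t),\qquad b(t)\le\max\{t/t',t'/t\}^{\delta/2}\,b(t')\qquad(t,t'>0).
\end{equation}
Let $\eta$ be an even Schwartz function with $\widehat\eta=1$ on $[-1/2,1/2]$ and $\supp\widehat\eta\subset[-1,1]$. For $i\in\mathbb Z$ put
$$\eta_i=2^i\eta(2^i\cdot),\qquad F_{\le i}=F*\eta_i,\qquad F_i=F_{\le i}-F_{\le i-1}.$$
The operators $F_{\le i}(\sqrt L)$ and $F_i(\sqrt L)$ enlarge supports by at most $2^i$. Moreover $F_{\le i}(\sqrt L)\to F(\sqrt L)$ strongly as $i\to\infty$.

\begin{lemma}\label{Fi}
We have $\|F_{\le i}\|_\infty+\|F_{\le i}\|_{(s)}\lesssim1$. For $\xi>0$ and $\nu=0,1,2$,
$$|F_i^{(\nu)}(\xi)|\lesssim2^{i\nu}(1+2^i\xi)^{-s}\,b(\xi+2^{-i}).$$
\end{lemma}

\begin{proof}
Note that $|F(\xi')|\lesssim b(|\xi'|)$, and that $\delta/2\le1/2$. For $\xi\le2^{-i}$, the bound on $F_i$ follows from this and the rapid decay of $\eta$.

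In general write $F=F^1+F^2$, where $F^1=\widetilde\varphi(\cdot/\xi)F$ and $\widetilde\varphi\in C_c^\infty(0,\infty)$ equals $1$ on $[1/4,4]$. Then $\|F^1(\xi\,\cdot)\|_{\Lambda_s}\lesssim b(\xi)$. Convolution with $\eta_i$ preserves this bound. For $\xi>2^{-i}$, the Littlewood--Paley description of $\Lambda_s$ gives the stated bound for $F^1*(\eta_i-\eta_{i-1})$.

The function $F^2$ vanishes on $[\xi/4,4\xi]$. So on $[\xi/2,2\xi]$, for all $\nu$ and $N$,
$$|(F^2*\eta_i)^{(\nu)}|\lesssim\xi^{-\nu}(1+2^i\xi)^{-N}b(\xi+2^{-i}).$$
Both assertions follow.
\end{proof}

For $j\in\mathbb Z$ put $g_j=e^{-4^{-j}\Delta}|f|$ and
$$N_j(f)=v(2^{-j})^{a/2}\|g_j\|,\qquad N_j'(f)=2^{-jma/2}\|w_{2^j}^{-a}g_j\|\quad(j<0),$$
with $N_j'=0$ for $j\ge0$. These quantities increase with $|f|$. The next lemma is a variant of Jawerth's embedding \cite{Ja}.

\begin{lemma}\label{jaw}
If $p=1$, then $\sup_j(N_j+N_j')\lesssim\|f\|_1$. If $1<p<2$, then $\|(N_j+N_j')_j\|_{\ell^p}\lesssim\|f\|_p$.
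\end{lemma}

\begin{proof}
Let $\beta=(m-n)/(m-2)<1$. By Theorem A, $h_{r^2}\lesssim1/v(r)$, and for $\lambda\le1$,
$$h_{\lambda^{-2}}(x,y)\lesssim\gamma(x,1/\lambda)\lesssim\lambda^mw_\lambda(x)^{2\beta}.$$
On $E_m$ the last step uses $|x|^{2-m}\le|x|^{n-m}$. Since $\int h_t(x,y)\,d\mu(x)\le1$, we obtain
$$\|e^{-r^2\Delta}\|_{1\to2}\lesssim v(r)^{-1/2},\qquad\|w_\lambda^{-\beta}e^{-\Delta/\lambda^2}\|_{1\to2}\lesssim\lambda^{m/2}.$$
This proves the case $p=1$. Interpolation with change of measure against the $L^2$ bound gives, for $1\le p_0\le2$ and $a_0=2/p_0-1$,
$$\|g_j\|\lesssim v(2^{-j})^{-a_0/2}\|f\|_{p_0},\qquad\|w_{2^j}^{-\beta a_0}g_j\|\lesssim2^{jma_0/2}\|f\|_{p_0}.$$
For $p_0$ near $p$ we have $\beta a_0\le a$, so the exponent $\beta a_0$ may be replaced by $a$.

Each of the two sequences thus has the form $\nu_j^{a/2}S_jf$. Here $(\nu_j)$ is lacunary, $S_j$ is sublinear, and $\nu_j^{-1/2}S_jf\lesssim\nu_j^{-1/p_0}\|f\|_{p_0}$ for all $p_0$ near $p$. Give the index $j$ the mass $\nu_j$. By lacunarity, $f\mapsto(\nu_j^{-1/2}S_jf)_j$ is of weak type $(p_0,p_0)$. The Marcinkiewicz theorem yields $\sum_j\nu_j^{1-p/2}(S_jf)^p\lesssim\|f\|_p^p$, which is the claim.
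\end{proof}

Define $q\in(p,2)$ by $\frac1q=\frac12+\frac{a(m-1)}{2m}$, and put $\omega=(m+n-2)/2$.

\begin{lemma}\label{piece}
Let $f\in L^2$ be supported in a ball of radius $O(2^i)$, and let $E$ be $E_m$ or $E_n^*$. Then
$$\|F_i(\sqrt L)f\|_{L^q(E)}\lesssim v_E(2^i)^{1/q-1/p}\,c_i(f),$$
where
$$c_i(f)=b(2^{-i})\sum_{j\in\mathbb Z}2^{-\delta|i+j|/2}(N_j+N_j')(f)+\sum_{j<0}b(2^j)\,2^{-\delta|i+\omega j|}N_j(f).$$
\end{lemma}

\begin{proof}
Put $R=2^i$. The function $F_i(\sqrt L)f$ is supported in a ball $S$ of radius $O(R)$. It equals $\sum_ju_j$, where, with $\lambda=2^j$,
$$u_j=G(\sqrt L/\lambda)e^{-L/\lambda^2}f,\qquad G(\xi)=\varphi(\xi)F_i(\lambda\xi)e^{\xi^2}.$$
Let $T=\lambda R$ and $b_j=b(\lambda+1/R)$. Lemma \ref{Fi} gives $\|G^{(\nu)}\|_\infty\lesssim(1+T)^{\nu-s}b_j$. Also $|e^{-L/\lambda^2}f|\le g_j$. We estimate
$$I_j=b_j^{-1}\,v_E(R)^{1/p-1/q}\,\|u_j\|_{L^q(S\cap E)}.$$

Suppose first that $E=E_n^*$ or $j\ge0$. H\"older's inequality and the spectral theorem give
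$$I_j\lesssim\Big(\frac{v_E(R)}{v(1/\lambda)}\Big)^{a/2}(1+T)^{-s}N_j\lesssim2^{-\delta|i+j|}N_j ,$$
because the quotient is at most $T^m$ for $T\ge1$ and at most $T^n$ for $T\le1$.

Now let $E=E_m$ and $j<0$. With $1/q^*=1/q-1/2$ we have $aq^*(m-2)/2<m$. Hence
$$\|w_\lambda^a\|_{L^{q^*}(S\cap E_m)}\lesssim R^{m/q^*}(1+1/T)^{a(m-2)/2}.$$
Apply H\"older's inequality, and then Proposition \ref{key} with $1+T$ in place of $T$. In view of \eqref{eps},
$$I_j\lesssim T^{am/2}(1+1/T)^{a(m-2)/2}(1+T)^{-s}\big(N_j'+(\varrho\,\eps_\lambda^{-\theta})^aN_j\big).$$
The factor in front of the bracket is $O(2^{-\delta|i+j|})$. If $T\le1$, or in the setting of Theorem \ref{thC}, then $\varrho\,\eps_\lambda^{-\theta}\lesssim1$. Otherwise
$$\varrho\,\eps_\lambda^{-\theta}\lesssim T^\theta\min\{(\eps_\lambda T)^{1-\theta},(\eps_\lambda T)^{-\theta}\}.$$
Since $am/2+a\theta\le s$ and $\eps_\lambda T=2^{i+\omega j}$, the coefficient of $N_j$ is then $O(2^{-\delta|i+\omega j|})$.

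Finally, $b_j\le(1+T)^{\delta/2}b(2^{-i})$, and $b_j\le2b(2^j)$ when $T\ge1$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thM} and \ref{thC}]
In Steps 1 and 2 we take $b=1$ and a compactly supported $f\in L^2$. Let $Z_k=\{2^k\le|x|<2^{k+1}\}$ and $f_i=f\one_{\{|x|<2^{i+2}\}}$. Then
\begin{equation}\label{dec}
F(\sqrt L)f=\sum_{k\ge0}F_{\le k-2}(\sqrt L)(f\one_{Z_k})+\sum_{i\ge-1}F_i(\sqrt L)f_i .
\end{equation}

{\bf Step 1: the first sum.} For $k\ge1$, the $2^{k-2}$-neighbourhood of $Z_k\cap E_d$ lies inside $E_d$, which is an open subset of $\R^m$ or $\Rf^n$. For $k=0$, embed $\{|x|\le3\}$ isometrically in a closed manifold. Let $\widetilde L$ be the Schr\"odinger operator on the model space whose potential is $V$ on the common part and $0$ elsewhere.

By finite propagation speed and uniqueness for the wave equation, $\cos(t\sqrt L)$ and $\cos(t\widetilde L^{1/2})$ agree on functions supported in $Z_k\cap E_d$ (or in $Z_0$) for $|t|\le2^{k-2}$. Hence so do $F_{\le k-2}(\sqrt L)$ and $F_{\le k-2}(\widetilde L^{1/2})$. Since $s>am/2$, Lemma \ref{Fi} and Theorem B, with the remark after it, apply uniformly in $k$. They give weak type $(1,1)$ if $p=1$, and the $L^p$ bound if $p>1$. The supports of the terms have bounded overlap, so the sum obeys the same estimate.

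{\bf Step 2: the second sum.} Call this sum $u$. Fix $E$, and let $d=m$ or $n$ be its dimension at infinity. Put $c_i=c_i(f)\ge c_i(f_i)$. The matrices $2^{-\delta|i+j|/2}$ and $2^{-\delta|i+\omega j|}$ have bounded row and column sums. So Lemma \ref{jaw} gives $\|c\|_{\ell^\infty}\lesssim\|f\|_1$ if $p=1$, and $\|c\|_{\ell^p}\lesssim\|f\|_p$ if $p>1$.

The $i$th term of $u$ is supported in $\{|x|\le5\cdot2^i\}$. By Lemma \ref{piece}, for $k\ge0$,
\begin{equation}\label{tail}
\|u\|_{L^q(E\cap\{|x|\ge2^k\})}\lesssim\sum_{i\ge k-2}2^{-id(1/p-1/q)}c_i .
\end{equation}
If $p>1$, H\"older's inequality gives
$$\|u\|_{L^p(E\cap Z_k)}\lesssim\sum_{i\ge k-2}2^{-(i-k)d(1/p-1/q)}c_i,$$
and then Young's inequality gives $\|u\|_p\lesssim\|f\|_p$.

If $p=1$ and $\alpha>0$, let $k\ge0$ be the least integer with $2^{kd}\ge\|f\|_1/\alpha$. The set $E\cap\{|x|<2^k\}$ is empty if $k=0$, and otherwise has measure $O(\|f\|_1/\alpha)$. By \eqref{tail}, the rest of $\{x\in E:|u|>\alpha\}$ has measure at most
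$$C2^{-kd(q-1)}(\|f\|_1/\alpha)^q\lesssim\|f\|_1/\alpha .$$
This proves the weak type and $L^p$ assertions.

{\bf Step 3: the BMO estimate.} Let $p=1$. By \eqref{equiv} it suffices to bound $\|F(\sqrt L)f\|_*$. By duality, it is enough to prove the following for all $F$ with $\|F\|_{(s)}\le1$:
\begin{align}
\|(I-A_r)F(\sqrt L)g\|_1&\lesssim\mu(B)&&\text{if $B$ is local, $r=r_B$, $|g|\le\one_B$;}\label{d1}\\
\|(A_r-A_{r'})F(\sqrt L)\|_{1\to1}&\lesssim1&&\text{if }r\le r'\le2r.\label{d2}
\end{align}
Indeed, \eqref{b2} follows from \eqref{d2} by telescoping. Note that Lemma \ref{piece} and H\"older's inequality on the support give $\|F_i(\sqrt L)g\|_1\lesssim c_i(g)$ whenever $g$ is supported in a ball of radius $2^i$.

For \eqref{d1}, let $H(\xi)=(1-e^{-r|\xi|})F(\xi)$. Up to a constant, $H$ satisfies \eqref{bb} with $b(t)=\min\{1,rt\}^{\delta/2}$. Choose $i_0$ with $2^{i_0}\le r<2^{i_0+1}$. The function $H_{\le i_0}(\sqrt L)g$ is supported in the closure of $2B$, so its $L^1$ norm is at most $C\mu(2B)^{1/2}\|g\|\lesssim\mu(B)$.

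For the other terms, Lemma \ref{jaw} gives $N_j(g)+N_j'(g)\lesssim\mu(B)$. If $j<0$ and $2^jr>1$, then $\mu(B)\gtrsim r^n$, and so
$$N_j(g)\le2^{-jn/2}\mu(B)^{1/2}\lesssim(2^jr)^{-n/2}\mu(B).$$
Therefore
$$\sum_{i>i_0}c_i(g)\lesssim\mu(B)\Big(\sum_{i>i_0}(2^{-i}r)^{\delta/2}+\sum_j\min\{(2^jr)^{\delta/2},(2^jr)^{-n/2}\}\Big)\lesssim\mu(B).$$

For \eqref{d2}, let $H(\xi)=(e^{-r|\xi|}-e^{-r'|\xi|})F(\xi)$ and $b(t)=\min\{rt,1/(rt)\}^{\delta/2}$. Since $H$ vanishes at infinity, $H(\sqrt L)=\sum_{i\in\mathbb Z}H_i(\sqrt L)$ strongly. Partitioning $M$ into sets of diameter less than $2^i$ gives
$$\|H_i(\sqrt L)\|_{1\to1}\lesssim b(2^{-i})+\sum_{j<0}b(2^j)2^{-\delta|i+\omega j|}.$$
The sum of the right side over $i$ is bounded uniformly in $r$. This finishes the proof of both theorems.
\end{proof}

\begin{remark}\label{rem}
{\rm Let $V$ have compact support. On functions supported far enough out in $E_m$, the operator $F_{\le i}(\sqrt L)$ coincides with $F_{\le i}(\sqrt{\Delta_0})$. By Lemma \ref{Fi}, a weak type or $L^p$ multiplier theorem of order $s$ for $L$ therefore implies the same theorem on $\R^m$. There, imaginary powers of the Laplacian show that $s\ge m|1/p-1/2|$ is necessary (cf.\ \cite{SW}). The BMO estimate reduces to this as at the end of Section 6.}
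\end{remark}

\section{Sharpness of the index: proof of Theorem \ref{thS}}

We prescribe approximate eigenfunctions and read off the potential from them, in the manner of von Neumann and Wigner. The aim is a resonance near $K$ in each end.

\begin{proposition}\label{ex}
Let $1<p<2$ and $0\le V_0\in C_c^\infty(M)$. For all small $\lambda$ there are $\tau\approx\eps_\lambda$ and a measurable $V$ with $0\le V-V_0\lesssim\lambda^2$ such that
$$\big\|\tau(\lambda^{-2}L-1-i\tau)^{-1}\big\|_{p\to p}\gtrsim\tau^{-D(1/p-1/2)}.$$
The constants depend only on $M$, $V_0$ and $p$.
\end{proposition}

\begin{proof}
{\bf Step 1: harmonic functions.} Let $L_0=\Delta+V_0$, and choose $\rho,\chi_m,\chi_n$ for $V_0$ as in Section 4. Put
$$H_d=\chi_d-\int_0^\infty e^{-tL_0}\Delta\chi_d\,dt,\qquad d=m,n.$$
Then $L_0H_d=0$. For large $|x|$ in the end $E_k$, we have
\begin{equation}\label{asy}
|H_d-\chi_d|\lesssim|x|^{2-k},\qquad|\nabla H_d|\lesssim|x|^{1-k}.
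\end{equation}
The first bound follows by integrating Theorem A in time. The second follows from the first by the Cheng--Yau gradient estimate \cite{CY}, since the ends have non-negative Ricci curvature. By the maximum principle $H_n>0$. The spherical means of $H_n$ in $E_m\cap\{|x|>\rho\}$ are harmonic and tend to $0$, so they equal a positive multiple of $|x|^{2-m}$.

{\bf Step 2: a leaking well in $\R^m$.} Fix a smooth non-decreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. For $t_1\ge1$ put
$$U_0=e^{-\sigma},\qquad\sigma(t)=\int_0^t\vartheta(u/t_1)\Big(1+\frac{m-1}{2u}\Big)du,\qquad q_d=1-\sigma''+\sigma'^2-\frac{d-1}t\sigma' .$$
Then $(\Delta+q_d-1)U_0(|x|)=0$ on $\R^d$. Fix $t_1$ so large that $q_m,q_n\ge1/2$. These functions are bounded, and they equal $1$ for $t\le t_1$. For $t\ge2t_1$ we have $U_0=c\,t^{-(m-1)/2}e^{-t}$ and $q_m=2-c_mt^{-2}$, where $c_m=(m-1)(m-3)/4$.

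For small $\tau>0$ let $\ell=\frac12\log(1/\tau)$. Put $q=q_m$ for $t\le\ell$, and $q=\frac12-c_mt^{-2}\ge0$ for $t>\ell$. Let $U$ be the regular radial solution of $(\Delta+q-1-i\tau)U=0$ on $\R^m$ with $U(0)=1$. We claim that
\begin{equation}\label{U}
|U-1|+t|U'|\lesssim\tau t^2\quad(t\le1),\qquad|U|+|U'|\lesssim\tau^{m/2}\quad(1\le\tau t\le2).
\end{equation}
The first bound holds because $\Delta U=i\tau U$ for $t\le1$.

For the second, let $y=t^{(m-1)/2}U$. The Cauchy data of $U$ at $2t_1$ differ from those of $U_0$ by $O(\tau)$, and $y''=(1-i\tau)y$ on $[2t_1,\ell]$. So on this interval $y=\alpha_1e^{-kt}+\alpha_2e^{kt}$, with $k=1+O(\tau)$, $\alpha_1=O(1)$ and $\alpha_2=O(\tau)$. Hence $|y|+|y'|\lesssim\tau^{1/2}$ at $t=\ell$. Beyond $\ell$ we have $y''=-(\frac12+i\tau)y$, so this bound persists up to $t=2/\tau$. This proves \eqref{U}.

{\bf Step 3: the potential and two test functions.} Let $\tau=A\eps_\lambda$, where the large constant $A$ is fixed in Step 4. Until then the implied constants are independent of $A$, provided $\lambda$ is small in terms of $A$. Put $z=\lambda^2(1+i\tau)$ and $\zeta=1-\vartheta(2\lambda|x|)$, and define
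$$\Phi=H_n\,U_0(\lambda|x|)\ \text{ on }E_n^*,\qquad\Phi=\zeta H_n\ \text{ on }E_m,$$
$$V=\begin{cases}V_0+\lambda^2,&|x|\le1/\lambda,\\ \lambda^2q(\lambda|x|),&x\in E_m,\ |x|>1/\lambda,\\ \lambda^2-\Delta\Phi/\Phi,&x\in E_n,\ |x|>1/\lambda.\end{cases}$$
In the last region $V=\lambda^2q_n(\lambda|x|)+O(\lambda^n)$ by \eqref{asy}. So $0\le V-V_0\lesssim\lambda^2$ everywhere.

By construction, $g:=(L-\lambda^2)\Phi=\one_{E_m}[\Delta,\zeta]H_n$. This function is supported where $1/2\le\lambda|x|\le1$, and $|g|\lesssim\lambda^m$. Hence
\begin{equation}\label{g}
\|g\|_1\lesssim1,\qquad\|g\|\lesssim\lambda^{m/2},\qquad\|\Phi\|_p\lesssim\lambda^{-n/p},\qquad\int g\,d\mu=-\beta .
\end{equation}
By Green's formula, $-\beta$ is the flux of $H_n$ through a sphere in $E_m$. So $\beta>0$ by Step 1, and $\beta$ does not depend on $\lambda$.

The second test function is
$$\Psi=\zeta(H_m-\chi_m)+\chi_mU(\lambda|x|)\big(1-\vartheta(\tau\lambda|x|)\big).$$
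A direct computation gives $(L-z)\Psi=\psi+e$. Here $\psi$ comes from differentiating the outer cutoff, and
$$e=[\Delta,\zeta](H_m-\chi_m)-i\tau\lambda^2\zeta(H_m-\chi_m)+[\Delta,\chi_m]\big(U(\lambda|x|)-1\big).$$
By \eqref{U}, $\psi$ is supported in $E_m\cap\{1\le\tau\lambda|x|\le2\}$ and $|\psi|\lesssim\lambda^2\tau^{1+m/2}$. By \eqref{asy} and \eqref{U}, the three terms of $e$ have $L^2$ norms $O(\lambda^{n/2})$, $O(\tau\lambda^{3/2})$ and $O(\tau\lambda^2)$. Since $\tau\lambda^2=A\lambda^{(m+n)/2}$, we obtain
\begin{equation}\label{e}
\|e\|\lesssim\lambda^{n/2},\qquad\|\psi\|_{p'}\lesssim\lambda^2\tau^{1+m/2}(\tau\lambda)^{-m/p'}.
\end{equation}
Also $\Psi=1+o(1)$ on $\supp g$ as $\lambda\to0$.

{\bf Step 4: the lower bound.} Let $u=(L-z)^{-1}g$. Then $\|u\|\le\|g\|/(\tau\lambda^2)\lesssim A^{-1}\lambda^{-n/2}$. Since $L$ is real and symmetric,
$$\int u\psi=\int g\Psi-\int ue=-\beta+o(1)+O(1/A).$$
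Fix $A$ so large that $|\int u\psi|\ge\beta/2$ for small $\lambda$.

On the other hand, $(L-z)\Phi=g-i\tau\lambda^2\Phi$, so $u=\Phi+i\tau\lambda^2(L-z)^{-1}\Phi$. Let $\mathcal N$ be the operator norm in the statement, and put $a=2/p-1$. By \eqref{g}, \eqref{e} and \eqref{eps},
$$1\lesssim(1+\mathcal N)\|\Phi\|_p\|\psi\|_{p'}\lesssim(1+\mathcal N)\,\lambda^{a(m-n)/2}\tau^{am/2}\approx(1+\mathcal N)\,\tau^{aD/2}.$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}]
Let $\mathcal N_{p,s}(V)$ be the supremum of $\|G(\sqrt L/\lambda)\|_{p\to p}$ over all $\lambda>0$ and all $G$ supported in $[1/2,2]$ with $\|G\|_{\Lambda_s}\le1$. Bounded almost everywhere convergence of potentials implies strong resolvent convergence. So $\mathcal N_{p,s}$ is lower semicontinuous for that mode of convergence.

Let $1<p<2$ and $s<D(1/p-1/2)$. Put $G_\tau(\xi)=\tau/(\xi^2-1-i\tau)$, and let $\varphi_0\in C_c^\infty(1/2,2)$ equal $1$ near $1$. Then $\|\varphi_0G_\tau\|_{\Lambda_s}\lesssim\tau^{-s}$. By Theorem \ref{thM}, the multiplier $(1-\varphi_0)G_\tau$ gives an operator bounded on $L^p$ uniformly in $\tau$, $\lambda$ and $V$. Hence the potentials of Proposition \ref{ex} satisfy
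$$\mathcal N_{p,s}(V)\gtrsim\tau^{s-D(1/p-1/2)}\to\infty\qquad(\lambda\to0).$$
By semicontinuity we may replace $V-V_0$ by a non-negative function in $C_c(M)$ that is still $O(\lambda^2)$.

Consider the complete metric space of non-negative functions in $C_0(M)$, with the supremum norm. We have shown that each open set $\{\mathcal N_{p,s}>k\}$ is dense in it. By Baire's theorem, some $V$ satisfies $\mathcal N_{p,s}(V)=\infty$ for all rational $p$ and $s$ in the above range. By interpolation with $L^2$ and by duality, $\mathcal N_{p,s}(V)=\infty$ whenever $1<p<\infty$ and $s<D|1/p-1/2|$. The closed graph theorem, applied on the Banach space $\{F:\|F\|_{(s)}<\infty\}$, now gives (ii).

Let $s<D/2$. If every $F$ in this space gave an operator of weak type $(1,1)$, Marcinkiewicz interpolation would contradict (ii) for $p$ near $1$. Suppose instead that every $F$ satisfied the BMO estimate. By \eqref{b2} and the uniform boundedness principle,
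$$\|(A_t-A_{2t})F(\sqrt L)f\|_\infty\lesssim\|F\|_{(s)}\|f\|_\infty,\qquad t>0,\ f\in L^2\cap L^\infty .$$
Take $F(\xi)=G(t\xi)/(e^{-t\xi}-e^{-2t\xi})$ with $G$ as above, and interpolate with $L^2$. This gives $\mathcal N_{p,s}(V)<\infty$ for all $2<p<\infty$, which is false for large $p$. Part (i) follows.
\end{proof}

\end{document}
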